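\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TT}{{\cal T}}
\newcommand{\WW}{{\cal W}}
\newcommand{\CC}{{\cal C}}
\newcommand{\UU}{{\cal U}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\centerline{\Large\bf Inhomogeneous Tachyon Matter}

\vspace*{5ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}\bigskip

We study the inhomogeneous decay of an unstable D-brane in bosonic and
superstring theories, to all orders in the derivative expansion of the
tachyon profile. At every order the dilaton source dies out exponentially and
the energy momentum tensor grows at most as a power of time. The leading
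powers sum to non-rotating dust, whose density is given by a determinant. We
also find a correction to the stress which does not die out, so that tachyon
matter is not exactly a pressureless gas.

\tableofcontents

\section{Introduction and Summary}\label{s1}

Sen showed in \cite{sen1,sen2} that a homogeneous rolling tachyon leaves
behind a fluid with constant energy density and exponentially small pressure.
The effective action used to model this tachyon matter predicts much more:
slowly varying configurations should behave at late time as non-rotating dust
\cite{sen3,sen4,fks}. That action was not derived from the world-sheet,
however, and the world-sheet results on inhomogeneous decay are limited. There
is an exact solution at one string scale wavelength \cite{sen5,lnt}. Kutasov
and Niarchos \cite{kn} proposed an expansion in spatial momenta about the
exponentially growing solution, and Fotopoulos and Tseytlin \cite{ft} computed
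the partition function and energy momentum tensor near this solution to second
order in spatial derivatives. Jokela, J\"arvinen and Keski-Vakkuri \cite{jjk}
treated arbitrary wavelengths in the bosonic theory to first order in the
amplitude of the perturbation, and found that the decay product is again
pressureless.

Here we work to all orders in both the amplitude and the derivatives. Let
$T(x)>0$ be a growing solution of
\be\label{kg}
(\Box+m^2)\,T=0\,,
\ee
with $m=1$ for the bosonic string and $m=1/\sqrt2$ for the superstring. We
normalize $T$ so that the pressure in the homogeneous decay is $-\TT_p/(1+T)$
and $-\TT_p/(1+T^2)$ respectively, $\TT_p$ being the tension. Define
$\sigma=m^{-1}\log T$, which in the homogeneous decay is the time. We assign
order $r-1$ to an $r$-th derivative of $\sigma$, and keep the exact dependence
on $T$ and $\p_\mu\sigma$. The following results hold in both theories.

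\begin{enumerate}
\item Every order in the expansion of the dilaton source $Z$ and of the energy
momentum tensor $T_{\mu\nu}$ is analytic for all $T>0$. As $T\to\infty$, the
coefficient functions of order $w$ in $Z$ are $O(T^{-1}(\log T)^w)$. Those in
$T_{\mu\nu}$ equal polynomials in $\log T$ of degree at most $w$, up to terms
that fall as a power of $T$. We call the polynomial part $T^\infty_{\mu\nu}$.

\item The terms of $T^\infty_{\mu\nu}$ whose degree equals their order are the
ones that survive when the wavelength and the elapsed time become large
together. They sum to
\be\label{dust}
\TT_p\,\det\!\big(\delta^\alpha_\beta+\sigma\,\p^\alpha\p_\beta\sigma\big)\;
\p_\mu\sigma\,\p_\nu\sigma\,,\qquad (\p\sigma)^2=-1\,.
\ee
This is non-rotating dust, with its full non-linear dynamics. It leaves the
surface $T=1$ along the normal, with rest density $\TT_p$.

\item The dust form is not exact. Through order two there are a scalar $\rho$
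and a unit timelike vector $U$ such that
\be\label{corr}
T^\infty_{\mu\nu}=\rho\,U_\mu U_\nu-\frac{\TT_p}{m}\,\sigma\,
(\p_\mu\p_\lambda\sigma)(\p_\nu\p^\lambda\sigma)\,.
\ee
The last term is a tension in the local rest frame. It is quadratic in the
inhomogeneity, and so is invisible in the analysis of \cite{jjk}. It makes the
spatially averaged stress depend on time, which cannot happen for a gas of free
particles.
\end{enumerate}

These are statements about the coefficients of the derivative expansion. Each
coefficient is summed for small $T$ and continued along the positive axis, as
is done for the homogeneous solution. We do not claim that the derivative
expansion itself converges. The solutions considered start at the top of the
potential in the far past, so they generalize the member of the family in
\cite{sen2} that has energy density $\TT_p$.

The method is to write each coefficient as a sum over conserved momenta on a
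graph. We do this for the bosonic string in section \ref{s2} and for the
superstring in section \ref{s3}. Section \ref{s4} proves the estimate on such
sums which is needed for the first result. The other two results are derived
in section \ref{s5}.

Several questions are left open. One is the extension to other initial
energies, and to profiles with zeros, where lower dimensional branes form.
Another is whether all terms with one logarithm fewer than the maximum can be
summed, as the leading ones can. It would also be good to understand the
tension in \eqref{corr} in terms of the closed strings produced in the decay.

\section{Derivative Expansion in Bosonic String Theory}\label{s2}

We set $\alpha'=1$, use the signature $(-,+,\ldots,+)$, and keep only the
directions along the brane. The boundary interaction is
$\oint\frac{d\tau}{2\pi}\,T(X)$, where $T$ is a superposition of modes
$e^{\omega x^0+i\vec k\cdot\vec x}$ with $\omega=(m^2-\vec k^2)^{1/2}$. Let
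$q_i$ stand for $\p/\p x_i$ acting on $T(x_1)\cdots T(x_N)$, all $x_i$ being
set equal to the zero mode $x$ at the end. Write $\tau_{ij}=\tau_i-\tau_j$,
$D_{ij}=2\sin(\tau_{ij}/2)$ and $\ell_{ij}=\log|D_{ij}|$. The correlator of $N$
insertions is $\WW=\prod_{i<j}|D_{ij}|^{-2q_i\cdot q_j}$, and \eqref{kg} gives
\be\label{eps}
-2q_i\cdot q_j=2m^2+\epsilon_{ij}\,,\qquad \epsilon_{ij}=(q_i-q_j)^2\,.
\ee
For small $\vec k$ these exponents are positive. The operator products then
vanish at short distance, no counterterms are needed, and the deformation is
exactly marginal, as in the examples of \cite{ft,bs}.

At $\epsilon_{ij}=0$ the insertions are distributed like the eigenvalues of a
random unitary matrix \cite{lnt,cl}. We denote this average by
\be
\la F\ra_N=\frac1{N!}\int\prod_{i=1}^N\frac{d\tau_i}{2\pi}\,
\prod_{i<j}D_{ij}^2\;F\,,\qquad \la1\ra_N=1\,.
\ee
The coefficients in the boundary state of \cite{sen2} are $B=-Z$ and
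$A_{\mu\nu}=-\eta_{\mu\nu}Z-2C_{\mu\nu}$. Here $Z$ is the disk partition
function at fixed zero mode, and $C_{\mu\nu}$ comes from contracting
$\p X_\mu\bar\p X_\nu$ at the centre of the disk with the boundary insertions
\cite{lnt}. Thus
\be\label{tmn}
T_{\mu\nu}=-\TT_p\,(\eta_{\mu\nu}Z+C_{\mu\nu})\,,
\ee
\be\label{zc}
Z=\sum_N(-1)^N\la W\ra_N\prod_iT(x_i)\,,\qquad
C_{\mu\nu}=\sum_N(-1)^N\la V_{\mu\nu}W\ra_N\prod_iT(x_i)\,,
\ee
\be\label{wv}
W=\exp\sum_{i<j}\epsilon_{ij}\ell_{ij}\,,\qquad
V_{\mu\nu}=\sum_{a,b}q_{a\mu}q_{b\nu}\,e^{i\tau_{ab}}\,.
\ee
The reflection $\tau_i\to-\tau_i$ shows that $C_{\mu\nu}$ is symmetric. For
$T\propto e^{x^0}$ one has $Z=1/(1+T)$ and $C_{00}=Z-1$, which reproduces the
homogeneous result.

We shall need conservation of \eqref{tmn} for each $N$ separately. Put
$Q=\sum_iq_i$. Using
$(e^{i\tau_i}\p_{\tau_i}+e^{i\tau_j}\p_{\tau_j})\ell_{ij}
=\frac i2(e^{i\tau_i}+e^{i\tau_j})$ and $q_i^2=-1$, we find
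\be
\sum_i\p_{\tau_i}\Big(e^{i\tau_i}\,\WW\sum_bq_{b\nu}e^{-i\tau_b}\Big)
=-i\,(Q^\mu V_{\mu\nu}+Q_\nu)\,\WW\,.
\ee
Integration gives $\p^\mu T_{\mu\nu}=0$. If $\WW$ is written as
$W\prod D_{ij}^2$, the same calculation holds up to multiples of $q_i^2+1$,
which annihilate $T$. It therefore remains valid when $W$ is expanded in powers
of $\epsilon_{ij}$.

We now set up the derivative expansion. Let $\vp=\log T$ and $u_\mu=\p_\mu\vp$.
Taylor's formula for $T(x+y)/T(x)$ shows that, for any polynomial $P$,
\be
P(q_1,\ldots,q_N)\prod_iT(x_i)=T^N\,\mathsf E\,P(u+\delta_1,\ldots,u+\delta_N)\,.
\ee
The symbol $\mathsf E$ treats the $\delta_i$ as independent random vectors with
zero mean and with $r$-th cumulant $\p_{\mu_1}\cdots\p_{\mu_r}\vp$ for
$r\geq2$. Since $\epsilon_{ij}=(\delta_i-\delta_j)^2$, the vector $u$ appears
only through $V_{\mu\nu}$, and
\be\label{cdec}
C_{\mu\nu}=c\,u_\mu u_\nu+u_\mu c_\nu+c_\mu u_\nu+c_{\mu\nu}\,.
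\ee
The terms $c$, $c_\mu$, $c_{\mu\nu}$ take $\gamma=0,1,2$ factors of $\delta$
from $V_{\mu\nu}$. For $Z$ we put $\gamma=0$. A cumulant of $r$ factors has
order $r-1\geq r/2$. Hence a term with $l$ factors of $\epsilon$ gives
monomials of order
\be\label{count}
w\geq l+\gamma/2\,,
\ee
with equality only for products of second derivatives of $\vp$.

Group the terms according to which of the labels $i,j,a,b$ coincide. The result
of applying $\mathsf E$ depends only on this pattern. The coefficient of each
monomial is therefore a finite linear combination of graph sums
\be\label{graph}
F(T)=\sum_N(-T)^N\Big\la{\sum}'\,\prod_{(ij)}\ell_{ij}\;\big[e^{i\tau_{ab}}\big]\Big\ra_N\,.
\ee
The product runs over the $l$ lines of a fixed graph, and $\sum'$ runs over
distinct labels for its vertices. The factor in square brackets is present only
for the terms of $C_{\mu\nu}$ with $a\neq b$, and we regard it as an external
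line. We shall show that $F$ is analytic for $T>0$, and that for large $T$
\be\label{main}
F(T)=\begin{cases}
O\big(T^{-1}(\log T)^l\big)&\text{without an external line,}\\[2pt]
P(\log T)+O(T^{-\kappa})&\text{with an external line,}
\end{cases}
\ee
where $P$ is a polynomial of degree at most $l$, and $\kappa>0$ depends on the
graph. Together with \eqref{count}, this is the first result of section
\ref{s1}.

The empty graph gives $1/(1+T)$, so suppose that there is at least one vertex.
The correlation function of distinct eigenvalues \cite{mehta} and the Fourier
series of the logarithm are
\be\label{det}
\det_{i,j}\Big(\sum_{f=0}^{N-1}e^{if\tau_{ij}}\Big)\,,\qquad
\ell_{ij}=-\sum_{f\neq0}\frac{e^{if\tau_{ij}}}{2|f|}\,.
\ee
Each permutation in the determinant adds to the graph a set of directed cycles
of fermionic lines, with momenta $0\leq f<N$.\footnote{Counting such momenta is
familiar from the cumulants of traces of random unitary matrices \cite{sosh}.}
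We call the lines that carry $\ell_{ij}$ bosonic, and sum over their
orientations so that their momenta are positive. The external line carries
momentum $1$. The $\tau$ integrals impose momentum conservation at every
vertex.

At fixed momenta, $N$ runs over all integers greater than the largest fermionic
momentum $R$. Its sum gives $(-T)^{R+1}/(1+T)$. Adding the same integer to all
fermionic momenta preserves momentum conservation. We may therefore take the
smallest of them to be zero, at the cost of a second factor $1/(1+T)$. Thus
\be\label{fb}
F(T)=\frac{T}{(1+T)^2}\times\big(\text{a finite linear combination of sums }\Sigma(T)\big)\,,
\ee
where the $\Sigma$ are of the following general form.

Take a finite directed graph. Some of its lines are called bosonic, some are
called bounded, and at most one is called external. Let $\CC$ be the cone of
pairs $(R,f)$ in which $R\geq0$ and $f$ assigns a real momentum $f_e\geq0$ to
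each line, conserved at each vertex, with $f_e\leq R$ on the bounded lines. Let
$\UU$ be a union of relatively open faces of $\CC$ on which all bosonic momenta
are positive. Let $\Lambda$ be a translate of the integer lattice on which $2R$
and the bosonic momenta are integers. A {\it network sum} is
\be\label{net}
\Sigma(y)=\sum_{(R,f)\in\,\UU\cap\Lambda}(-1)^{\lfloor R\rfloor}\,y^R
\prod_{e\ {\rm bosonic}}\frac1{f_e}\,,
\ee
with the external momentum held at a value $h>0$. We put $h=0$ if there is no
external line, and we require the sum at each fixed $R$ to be finite.

In \eqref{fb} the bounded lines are the fermionic ones, and $h$ is $0$ or $1$.
The conditions that the largest fermionic momentum is $R$ and the smallest is
$0$ select a union of open faces. To check finiteness, note that at fixed $R$
the total bosonic momentum entering each vertex takes finitely many values. For
each choice, the sum of $\prod1/f_e$ is bounded by a Fourier coefficient of
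$\prod(-2\ell_{ij})$. This is finite because every power of the logarithm is
integrable.\footnote{To justify the Fourier expansion, insert $\varrho^{|f|}$
in the series for $\ell_{ij}$ and let $\varrho\to1$. The terms of the sum are
positive, and the regulated logarithms converge in every $L^k$ with
$k<\infty$.}

In section \ref{s4} we prove the following. A network sum with $l$ bosonic
lines converges absolutely for $0<y<1$ and continues analytically to all $y>0$.
For large $y$ it obeys
\be\label{bound}
\Sigma(y)=O\big(y^h(\log y)^l\big)\,,
\ee
and has the form
\be\label{puis}
\Sigma(y)=\sum_{j=0}^J(\log y)^j\,\phi_j(y)\,,
\ee
where each $\phi_j$ is a convergent Laurent series in a fractional power of
$1/y$, with finitely many growing terms. Absolute convergence justifies the
rearrangement that led to \eqref{fb}. For $h=0$, eqs.\eqref{fb} and
\eqref{bound} give the first line of \eqref{main}. For $h=1$ they give
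$F=O((\log T)^l)$, and \eqref{puis} then gives the second line. The expansion
\eqref{puis} may be differentiated term by term.

As an example, take a single bosonic line. Eq.\eqref{det} gives
$\la\sum_{i\neq j}\ell_{ij}\ra_N=\sum_{f=1}^{N-1}(N-f)/f$, and
$\mathsf E\,\epsilon_{ij}=2\Box\vp$. Hence
\be
Z=\frac1{1+T}+\frac{T\log(1+T)}{(1+T)^2}\,\Box\vp+\cdots\,.
\ee
When $Te^{-x^0}$ is a harmonic function of $\vec x$ we have
$\Box\vp=-(\vec\nabla T)^2/T^2$, and this agrees with eq.(2.17) of \cite{ft}.

\section{Extension to Superstrings}\label{s3}

Consider a non-BPS D-brane, or a coincident brane-antibrane pair with a real
tachyon. The boundary interaction is now the superspace integral of
$T(X+\theta\psi)\otimes\sigma_1$. The contact term proportional to $T^2$ drops
out because the operator products vanish at short distance \cite{ft}. Only even
numbers $N=2n$ of insertions contribute. Eqs.\eqref{tmn} and \eqref{zc}
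continue to hold with $(-1)^N$ replaced by $(-1)^n$ and with
\be\label{savg}
\la F\ra_{2n}=\frac{2^n}{(2n)!}\int\prod_{i=1}^{2n}\frac{d\tau_i}{2\pi}\,d\theta_i\,
\prod_{i<j}(D_{ij}+\theta_i\theta_j)\;F\,,
\ee
\be
W=\exp\sum_{i<j}\epsilon_{ij}\Big(\ell_{ij}+\frac{\theta_i\theta_j}{D_{ij}}\Big)\,,\qquad
V_{\mu\nu}=-i\sum_{a\neq b}q_{a\mu}q_{b\nu}\,\theta_a\theta_b\,e^{i\tau_{ab}/2}\,.
\ee
The $\theta$ integral of $\theta_1\cdots\theta_{2n}$ is $1$, and
$\la1\ra_{2n}=1$ \cite{lnt,ft}. The factor $V_{\mu\nu}$ comes from the
insertion of $\psi_\mu\bar\psi_\nu$ at the centre of the disk, since
$A_{\mu\nu}$ multiplies $\psi^\mu_{-1/2}\bar\psi^\nu_{-1/2}$ in the boundary
state of \cite{sen2}. It gives a symmetric $C_{\mu\nu}$, by the substitution
$\tau_i\to-\tau_i$, $\theta_i\to i\theta_i$.

The normalization of $V_{\mu\nu}$ is confirmed by conservation. Put
$z_i=e^{i\tau_i/2}$, $G_i=\p_{\theta_i}+\theta_i\p_{\tau_i}$ and
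$\WW=W\prod_{i<j}(D_{ij}+\theta_i\theta_j)$. Direct differentiation gives
\be
(z_iG_i+z_jG_j)(D_{ij}+\theta_i\theta_j)
=\tfrac i2\,(z_i\theta_i+z_j\theta_j)(D_{ij}+\theta_i\theta_j)\,.
\ee
With $q_i^2=-1/2$ it follows that
\be
\sum_iG_i\Big(z_i\,\WW\sum_bq_{b\nu}\theta_b\bar z_b\Big)
=(Q^\mu V_{\mu\nu}+Q_\nu)\,\WW\,.
\ee
The left side integrates to zero, so conservation again holds for each $n$ and
survives the expansion in $\epsilon_{ij}$.

Eqs.\eqref{cdec} and \eqref{count} are unchanged. The graph sums are as in
\eqref{graph}, except that the weight is $(-T^2)^n$, each line carries either
$\ell_{ij}$ or $\theta_i\theta_j/D_{ij}$, and the external line carries
$\theta_a\theta_be^{i\tau_{ab}/2}$. The empty graph gives $1/(1+T^2)$. We now
express the others as network sums. We call the vertices of the graph marked
points.

The Vandermonde determinant is a Grassmann integral,
\be
\prod_{i<j}D_{ij}\propto\int\prod_rd\chi_r\;\chi(\tau_1)\cdots\chi(\tau_{2n})\,,\qquad
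\chi(\tau)=\sum_{|r|<n}\chi_re^{ir\tau}\,,
\ee
with $r\in\mathbb Z+\frac12$. Write the product in \eqref{savg} as
$\prod D_{ij}\,\exp\sum\theta_i\theta_j/D_{ij}$. The $\theta$ integrals then
group all $2n$ points into pairs, with the sign needed to bring the two
$\chi$'s of each pair together. The pair on the external line contributes
$\chi(\tau_a)\chi(\tau_b)e^{i\tau_{ab}/2}$. Every other pair contributes
$\chi(\tau_i)\chi(\tau_j)/D_{ij}$, which is regular, and in which we may use
$1/D_{ij}=\frac1{2i}\sum_r\sgn(r)e^{ir\tau_{ij}}$. There are three cases.

Pairs of unmarked points exponentiate when integrated, as in de Bruijn's
formula \cite{db}. They give the Gaussian weight
$\exp(\frac1{2i}\sum_{r>0}\chi_{-r}\chi_r)$. Since $\la1\ra_{2n}=1$, the
remaining $\chi$'s are evaluated by Wick's theorem, with contraction
\be\label{wick}
\la\chi_s\chi_r\ra=2i\,\sgn(r)\,\delta_{r+s,0}\,,\qquad|r|<n\,.
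\ee
A marked point at $\tau$ paired with an unmarked point gives, after the latter
is integrated,
\be
\frac1{2i}\,\chi(\tau)\sum_r\sgn(r)\,\chi_re^{ir\tau}\,.
\ee
Finally, two marked points at $\tau$ and $\tau'$ give
\be\label{pair}
\frac1{2i}\sum_{r,s}\chi_r\chi_s\sum_{t\in\mathbb Z}\sgn(t-r)\,
e^{it\tau+i(r+s-t)\tau'}\,.
\ee
For $|t|>\max(|r|,|s|)$ the terms $(r,s)$ and $(s,r)$ in \eqref{pair} cancel.
Let $R$ be the largest $|r|$ among all the $\chi_r$ in a given monomial. It is
unchanged by $r\leftrightarrow s$, so we may impose $|t|\leq R$ in every factor
\eqref{pair} before performing the contractions.

Now draw a bounded line for each contraction \eqref{wick}, and a line of
momentum $t-r$ for each pair \eqref{pair}. The $\tau$ integrals impose momentum
conservation. In particular, $-t$ is the total momentum of the bosonic lines at
the vertex $\tau$ in \eqref{pair}. Split this vertex in two, attach the bosonic
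lines to one half and the remaining lines to the other, and join the halves by
a bounded line. This imposes $|t|\leq R$. Once all lines are oriented along
their momenta, every factor of $\sgn$ is a constant. The condition that some
contraction carries momentum exactly $R$ selects a union of open faces of
$\CC$. The lattice $\Lambda$ has integer momenta on the bosonic lines and on
the lines just added. The other momenta, and $R$, lie in $\mathbb Z+\frac12$.
At fixed $R$ the total bosonic momentum at each vertex is bounded, so the sum
is finite as before.

The only dependence on $n$ is through the condition $n>R$, and
$\sum_{n>R}(-T^2)^n=(-T^2)^{R+1/2}/(1+T^2)$. Therefore
\be
F(T)=\frac{T}{1+T^2}\times\big(\text{a finite linear combination of network sums }\Sigma(T^2)\big)\,.
\ee
These have at most $l$ bosonic lines, and $h$ is $0$ or $1/2$.
Eqs.\eqref{bound} and \eqref{puis} with $y=T^2$ now give \eqref{main} for the
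superstring.

\section{Large $y$ Behaviour of Network Sums}\label{s4}

We still have to prove \eqref{bound} and \eqref{puis}. Converting a sum over a
cone into an integral of a rational function is a standard step, used for
example in \cite{ter}. What we need in addition is that this integral has no
singularity at positive $y$, and a bound on its growth.

The slice $R=1$ of $\CC$ is the polyhedron of conserved flows on a directed
graph, with integer bounds on the flows. The incidence matrix of a directed
graph is totally unimodular, so by the Hoffman--Kruskal theorem \cite{hk} all
vertices of this polyhedron are integer points. The cone $\CC$ contains no
straight line. Hence it is spanned by its extreme rays, and each of these is
generated by an integer vector $g$ with
\be\label{height}
R(g)=1\qquad\text{or}\qquad R(g)=0\,.
\ee

Triangulate $\CC$ using only these rays. Then $\UU$ is a finite disjoint union
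of relatively open simplicial cones. In such a cone, with generators $g_i$, the
points of $\Lambda$ are uniquely of the form $\sum_i(\lambda_i+k_i)g_i$. Here
the $k_i$ are non-negative integers, $0<\lambda_i\leq1$, and the point
$\pi=\sum_i\lambda_ig_i$ runs over a finite subset of $\Lambda$.

Divide the generators into three sets. Let $I_*$ contain those with non-zero
external momentum, and let $I_1$ and $I_0$ contain the remaining ones with
$R=1$ and $R=0$. Since the external momentum is fixed, there are only finitely
many choices of the $k_i$ with $i\in I_*$. We fix one and absorb it into the
$\lambda_i$ and $\pi$. Each generator in $I_*$ has external momentum at least
$1$, so
\be\label{star}
\sum_{i\in I_*}\lambda_i\leq h\,.
\ee
It is enough to treat the contribution $\Sigma_\pi$ of one cone and one $\pi$.

For each bosonic line write $1/f_e=\int_0^1dv_e\,v_e^{f_e-1}$, and define
$\xi_i=y^{R(g_i)}\prod_ev_e^{f_e(g_i)}$. The remaining sums are geometric, and
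\be\label{int}
\Sigma_\pi(y)=\pm\int_{[0,1]^l}\prod_e\frac{dv_e}{v_e}\;
\prod_{i\in I_*}\xi_i^{\lambda_i}\,
\prod_{i\in I_1}\frac{\xi_i^{\lambda_i}}{1+\xi_i}\,
\prod_{i\in I_0}\frac{\xi_i^{\lambda_i}}{1-\xi_i}\,.
\ee
The signs in the denominators are a consequence of \eqref{height}. A generator
with $R=2$ would have given a denominator that vanishes at positive $y$.

The $\xi_i$ with $i\in I_0$ do not depend on $y$. If we set $y=1$ and omit the
denominators $1+\xi_i$, the integral in \eqref{int} becomes
\be
M=\sum_{\{k_i\}_{i\in I_0}}\ \prod_e\frac1{f_e\big(\pi+\sum_{i\in I_0}k_ig_i\big)}\,.
\ee
This is part of the network sum at the fixed value $R=R(\pi)$, so it is finite.
For $0<y<1$ the sum of the absolute values of the terms in $\Sigma_\pi$ is thus
at most $(1-y)^{-|I_1|}M$. For ${\rm Re}\,y>0$ we have $|1+\xi_i|\geq1$ for
$i\in I_1$, and dominated convergence shows that \eqref{int} is analytic there.

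Now let $\log y\geq1$ and put $s=1/\log y$. For $\xi>0$ and $0<\lambda\leq1$,
\be
\frac{\xi^\lambda}{1+\xi}\leq\min(1,\xi^\lambda)\leq\xi^{s\lambda}\,.
\ee
Apply this to the factors in $I_1$. Each then carries a power $y^{s\lambda_i}$,
which is less than $3$. By \eqref{star}, the factors in $I_*$ carry at most
$y^h$. Expand the denominators in $I_0$, and in the factors from $I_*$ and
$I_0$ replace every power $v_e^f$ by the larger quantity $v_e^{sf}$. Each $v_e$
integral now gives $1/(sf_e)$ in place of $1/f_e$. Hence
\be
|\Sigma_\pi(y)|\leq3^{|I_1|}\,M\,y^h\,(\log y)^l\,,
\ee
which is \eqref{bound}.

For \eqref{puis} we use a theorem of Comte, Lion and Rolin \cite{clr}, which is
also contained in Theorem 1.3 of \cite{cm}. It states that if a globally
subanalytic function of $(y,v)$ is integrable over $v$ for every $y$, then its
integral is a polynomial in globally subanalytic functions of $y$ and in
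logarithms of positive functions of this kind. The integrand of \eqref{int} is
a rational function of $y^{1/2}$ and the $v_e$ on a cube, so the theorem
applies. A globally subanalytic function of one variable is given near infinity
by a convergent Laurent series in a fractional power of $1/y$, with finitely
many growing terms. If the function is positive, its logarithm is a multiple of
$\log y$ plus another such series. This proves \eqref{puis}.

\section{Fluid Description at Late Time}\label{s5}

{}From now on we drop the terms that fall as a power of $T$. Then $Z=0$ and
$T^\infty_{\mu\nu}=-\TT_pC_{\mu\nu}$. By \eqref{count} and \eqref{main}, the
degree in $\log T$ at order $w$ is at most $w$ in $c$, and at most $w-1$ in
$c_\mu$ and $c_{\mu\nu}$.

To isolate the leading terms, put $\sigma(x)=\ve^{-1}S(\ve x)$. A term of order
$w$ and degree $d$ scales as $\ve^{w-d}$. As $\ve\to0$, only the terms of $c$
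with $d=l=w$ survive, and they contain only second derivatives. Thus
\be\label{lead}
T^\infty_{\mu\nu}\to\rho\,\p_\mu S\,\p_\nu S\,,\qquad
\rho=\sum_{w\geq0}S^w\rho_w\,,
\ee
where $\rho_w$ is a homogeneous polynomial of degree $w$ in $\p_\mu\p_\nu S$.
The homogeneous solution gives $\rho_0=\TT_p$. Eq.\eqref{kg} becomes
\be\label{hj}
(\p S)^2=-1-\frac\ve m\,\Box S\,.
\ee

Conservation determines the other $\rho_w$. Any local solution of
$(\p S)^2=-1$ extends to a formal series in $\ve$ solving \eqref{hj}, since
each correction obeys a transport equation along $\p^\mu S$. Insert this series
into the conservation law at fixed $N$, expand in $\ve$ at fixed $T$, and sum
over $N$. At each order we get a linear relation among finitely many graph sums
and their derivatives. Adding a constant to $S$ changes $T$ but not the
coefficients of this relation. So the relation holds for all small $T$, by
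analyticity for all $T>0$, and hence for the coefficient of each power of
$\log T$ at large $T$. The coefficient of $\ve^{w+1}(\log T)^w$ involves only
the terms kept in \eqref{lead}. It follows that \eqref{lead} is conserved,
power by power in $S$.

Define $U^\mu=-\p^\mu S$ and $\Theta^\mu{}_\nu=\p_\nu U^\mu$, and let a dot
denote $U\cdot\p$. Differentiating $U^2=-1$ once and twice gives $\dot U=0$ and
$\dot\Theta=-\Theta^2$, and we also have $\dot S=1$. Conservation of
\eqref{lead} reduces to $\dot\rho=-\rho\tr\Theta$, that is,
\be
(w+1)\,\rho_{w+1}=-\dot\rho_w-\rho_w\tr\Theta\,.
\ee
This recursion has a unique solution for given $\rho_0$. On the other hand,
\be
U\cdot\p\,\log\det(1-S\Theta)
=\tr\big[(1-S\Theta)^{-1}(-\Theta+S\Theta^2)\big]=-\tr\Theta\,.
\ee
Hence $\rho=\TT_p\det(1-S\Theta)$, which is \eqref{dust}. Since $\Theta U=0$,
the series of leading logarithms terminates at order $p$.

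For $S<0$ the tachyon is exponentially small in this limit, and
$T_{\mu\nu}=-\TT_p\eta_{\mu\nu}$. The brane therefore turns into dust across
the spacelike surface $T=1$, and $\sigma$ is the proper time elapsed since
then. The equations $U^2=-1$ and $\p_\mu(\rho U^\mu)=0$ are those obtained from
the effective action in \cite{sen3,sen4}, with $\sigma$ as the effective
tachyon field. Linearizing \eqref{dust} about $\sigma=x^0$ gives
$\delta\rho=\TT_p\,x^0\,\vec\nabla^2\delta\sigma$. This is the long wavelength
limit of the linear growth found in \cite{jjk}.

We turn to the deviation from dust. Eq.\eqref{cdec} can be written as
\be\label{square}
C_{\mu\nu}=c\,\Big(u_\mu+\frac{c_\mu}c\Big)\Big(u_\nu+\frac{c_\nu}c\Big)
+c_{\mu\nu}-\frac{c_\mu c_\nu}c\,.
\ee
The first term has the dust form. Since $\mathsf E\,\delta=0$, the vector
$c_\mu$ needs $l\geq1$ and begins at order two, so the last term begins at
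order four. In $c_{\mu\nu}$ the terms with $a=b$ have no external line and have
been dropped. For $a\neq b$ the term with $l=0$ vanishes. For $l=1$ the line
must join $a$ to $b$, and
\be
\mathsf E\big[\delta_{a\mu}\delta_{b\nu}(\delta_a-\delta_b)^2\big]
=-2H_{\mu\nu}\,,\qquad H_{\mu\nu}=(\p_\mu\p_\lambda\vp)(\p_\nu\p^\lambda\vp)\,.
\ee
Terms with $l\geq2$ have order at least three.

In the bosonic theory $H_{\mu\nu}$ is therefore multiplied by
$-2\la\sum_{a\neq b}\ell_{ab}\cos\tau_{ab}\ra_N$. Write
$\cos\tau_{ab}=1-D_{ab}^2/2$. The first term is a graph without an external
line and drops out. By \eqref{det} the two point function is
$N^2-(2-2\cos N\tau_{ab})/D_{ab}^2$, and this gives
$\la\sum_{a\neq b}D_{ab}^2\ell_{ab}\ra_N=N^2-1/N$ for $N\geq1$. The coefficient
of $H_{\mu\nu}$ is thus
\be
\sum_{N\geq1}(-T)^N\Big(N^2-\frac1N\Big)=\log T+O(T^{-1})\,.
\ee

In the superstring $H_{\mu\nu}$ is multiplied by
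$-2\la\sum_{a<b}\theta_a\theta_bD_{ab}\ell_{ab}\ra_{2n}$. By \eqref{wick}, the
average of $\sum_{a<b}\theta_a\theta_b\sin r\tau_{ab}$ is $1$ for $0<r<n$ and
vanishes for $r>n$. We also have
\be
D_{ab}\,\ell_{ab}=\sin\frac{\tau_{ab}}2+\sum_{k\geq1}
\Big(\frac1{k+1}-\frac1k\Big)\sin\Big(k+\frac12\Big)\tau_{ab}\,.
\ee
The sum of the first $n$ coefficients is $1/n$, so the coefficient of
$H_{\mu\nu}$ is
\be
-2\sum_{n\geq1}\frac{(-T^2)^n}n=4\log T+O(T^{-2})\,.
\ee
In both theories, then, $c_{\mu\nu}=m^{-4}\vp\,H_{\mu\nu}$ through order two.
Substituting $\vp=m\sigma$ gives \eqref{corr}. By \eqref{kg},
$\p^\mu\sigma\,\p_\mu\p_\lambda\sigma=-\p_\lambda\Box\sigma/2m$ has order two.
So the last term of \eqref{corr} is orthogonal to $U$ at this order, and cannot
be absorbed into $\rho$ or $U$. It is a stress in the local rest frame. In the
scaling limit used above it is of order $\ve$.

To see its effect, take
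\be
T=e^{mx^0}+\alpha\,e^{\omega x^0}\cos kx^1\,,\qquad\omega=\sqrt{m^2-k^2}\,,
\ee
and expand in $\alpha$ and $k$ at fixed $x^0$ and $kx^1$. Every surviving term
of $c_{\mu\nu}$ has $a\neq b$. It contains at least two cumulants, and so is
$O(\alpha^2)$. Hence $T^\infty_{11}$ vanishes at first order in $\alpha$, and
by conservation $T^\infty_{01}$ is independent of time at that order. At second
order \eqref{square} gives
\be
T^\infty_{11}=\frac{(T^\infty_{01})^2}{\TT_p}
-\TT_p\Big(c_{11}-\frac{c_1^2}c\Big)\,.
\ee
Each derivative of the perturbation costs at least one power of $k$. So $c_1^2$
and the terms of $c_{11}$ with $l\geq2$ are $O(k^6)$, and only the term
computed above contributes at order $k^4$. Averaging over $x^1$, we obtain at
order $\alpha^2$
\be
\frac{d}{dx^0}\,\overline{T^\infty_{11}}
=-\frac{\TT_p\,\alpha^2k^4}{2m^3}+O(k^6)\,.
\ee
For freely moving particles with any distribution of velocities,
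$\overline{T_{11}}$ is the sum of $(p_1)^2/E$ per unit volume and is constant.
Tachyon matter thus behaves as a free pressureless gas in the limit of long
wavelengths, but not beyond that limit.

\end{document}
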